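# Nonintegrability and chaos of quasi-particles in anisotropically trapped Bose condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the classical motion of Bogoliubov quasi-particles in a harmonically trapped Thomas-Fermi condensate. Its nonintegrability has so far been inferred from simulations and resonance estimates. For every anisotropic trap we prove that there is no complete set of meromorphic integrals at any energy $E$, and that the motion has a horseshoe whenever $E$ is sufficiently small compared with the chemical potential $\mu$. The hydrodynamic separatrix splits at order $(E/\mu)^{3/2}$, and the splitting is given explicitly. For trap frequencies $\omega_1<\omega_2$, horseshoes exist at all energies below $\mu\omega_1^2/\omega_2^2$, with at most a discrete set of exceptions. For weak anisotropy this range extends far above $\mu$. Finally we derive the limiting dynamics along the surface of the condensate for $E/\mu\to0$. It is integrable in axially symmetric traps but chaotic in every triaxial trap.

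## I. INTRODUCTION

The damping and phase coherence of a trapped Bose condensate depend on how its quasi-particles move. Consider a large repulsive condensate in the potential $U=\frac m2\sum_i\omega_i^2x_i^2$. In the Thomas-Fermi approximation, the classical limit of the Bogoliubov equations has the Hamiltonian [1]

$$
H=\begin{cases}\sqrt{T^2+2T(\mu-U)},&U<\mu,\\ T+U-\mu,&U>\mu,\end{cases}\qquad T=\frac{\mathbf p^2}{2m}.\tag{1}
$$

Its Hartree-Fock approximant is $H_{\rm HF}=T+|U-\mu|$.

Fliesser, Csordás, Graham and Szépfalusy [1] showed that the hydrodynamic limit of (1) is integrable in every harmonic trap. The corresponding wave equation was solved in [2,3]. Ref. [1] also identified a low-energy motion along the surface of the condensate and concluded that it becomes integrable for $E/\mu\to0$. That derivation assumes axial symmetry.

At finite energy, chaos was seen numerically in [1], and its onset was attributed to the hydrodynamic separatrix. Fliesser and Graham [4] studied large energies by simulation and resonance overlap. Castin and Sinatra [5] examined the stability of the axial orbits and found numerically that even triaxial traps are not ergodic. We know of no proof of nonintegrability or chaos for (1).

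In this paper we supply such proofs. Section II excludes meromorphic integrability at all energies. Section III computes the splitting of the separatrix, and Section IV continues the resulting chaos to energies of order $\mu$. Section V shows that the asymptotic integrability of the surface motion fails without axial symmetry.

We call a motion *chaotic* if its Poincaré map has a horseshoe. The orbits we use cross the surface $U=\mu$ transversally, so the Poincaré maps are analytic although the force jumps there. We rely on three known facts about analytic surface diffeomorphisms:

- If the stable and unstable curves of a saddle cross topologically, or such crossings form a heteroclinic cycle, the topological entropy is positive [6].
- Positive entropy implies a horseshoe [7].
- An analytic invariant on a connected domain containing a horseshoe is constant [8].

## II. QUASI-PARTICLE DYNAMICS AT ARBITRARY ENERGY

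### A. Equations of motion and Poincaré map

We put $m=\mu=1$. Inside the condensate the energy shell is

$$U-1=\frac{T^2-E^2}{2T},\tag{2}$$

so $U$ increases with $T$ and the surface is reached at $T=E$. Let a prime denote $(E/T)\,d/dt$. Hamilton's equations give

$$\mathbf p'=\nabla U,\qquad p_i''=\omega_i^2Wp_i,\qquad W=\tfrac12\left(1+E^2/T^2\right).\tag{3}$$

Hence $T''$ has a positive lower bound. Each inner arc of a trajectory therefore has one deepest point, where $\mathbf p\cdot\nabla U=0$, and meets the surface transversally at both ends.

In an anisotropic trap we choose two axes with

$$\lambda=\omega_2/\omega_1>1,\qquad \kappa=\sqrt{\lambda^2-1}.$$

The plane $x_3=p_3=0$ is invariant. In it we identify $(\mathbf x,\mathbf p)$ with $(-\mathbf x,-\mathbf p)$. The deepest points then form an annulus $\Sigma$. Its coordinates are the polar angle $\varphi$ of $\mathbf p$, modulo $\pi$, and the component of $\nabla U$ perpendicular to $\mathbf p$. We denote the return map to $\Sigma$ by $f$. The oscillation along the $x_1$ axis is a fixed point $o$.

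Outside the condensate the motion is harmonic, and

$$\ddot U=\sum_i\omega_i^2p_i^2-|\nabla U|^2\le2(E\omega_2^2-\omega_1^2).$$

For $E<\lambda^{-2}$ this is negative. Every outer arc then returns transversally, and $f$ is an analytic diffeomorphism of $\Sigma$.

### B. Absence of meromorphic integrals

Inside the condensate $H^2$ is a polynomial, as are the hydrodynamic integrals of [1]. Suppose that $H^2$ has three independent commuting integrals, meromorphic near the complex shell $H^2=E^2$. By the theorem of Morales-Ruiz and Ramis [9], the Galois group of the variational equation along a complex trajectory then has an abelian identity component. Its subgroup, the monodromy group, thus has an abelian subgroup of finite index.

Take the trajectory along the axis $i$ and the variation $y=\delta p_j$ along another axis $j$. From (2) and (3),

$$T'^2=2\omega_i^2\Pi,\qquad \Pi=T^2+2T-E^2 .$$

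With $T$ as independent variable and $r=\omega_j/\omega_i$ we obtain

$$\Pi\,y_{TT}+\tfrac12\Pi_T\,y_T=\frac{r^2}{4}\Big(1+\frac{E^2}{T^2}\Big)y.\tag{4}$$

This Fuchsian equation has the exponents $\frac12(1\pm\sqrt{1-r^2})$ at $T=0$, and $0,\frac12$ at the two simple roots of $\Pi$. At infinity its solutions behave as $T^{\pm r/2}$. The trajectory covers the $T$ plane finitely often, so the monodromy group of (4) also has an abelian subgroup of finite index.

Assume that $\sqrt{1-r^2}$ is not rational. All positive powers of the monodromy $M$ around $T=0$ then have distinct eigenvalues, with eigensolutions $y_\pm$. For any monodromy matrix $g$, some power $M^N$ commutes with $gM^Ng^{-1}$. Thus $g$ preserves or exchanges the two eigendirections, as in Ziglin's argument [10].

It follows that $Y=y_+y_-$ has a single-valued, hence rational, logarithmic derivative. Its residue is 1 at $T=0$, and its other finite residues are non-negative multiples of $\frac12$. Their sum is the growth exponent of $Y$ at infinity, which is $0$ or $\pm r$. Therefore

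$$\sqrt{1-r^2}\notin\mathbb Q\quad\Longrightarrow\quad r\ge1\ \text{ and }\ 2r\in\mathbb Z.\tag{5}$$

For $r=\lambda$ the root is imaginary, so $\lambda=N/2$ with an integer $N\ge3$. Now exchange the two axes. For $r=1/\lambda$ the root is $\sqrt{N^2-4}/N$, which is irrational because $(N-1)^2<N^2-4<N^2$. Then (5) requires $1/\lambda\ge1$, a contradiction.

Isotropic traps are integrable through angular momentum. We have therefore shown:

**(A)** *For every $E>0$, the interior Hamiltonian $H^2$ is Liouville integrable by functions meromorphic near the complex shell $H^2=E^2$ if and only if the trap is isotropic.*

This does not yet imply chaos of the real motion, to which we now turn.

## III. CHAOS IN THE HYDRODYNAMIC REGIME

### A. Hydrodynamic map

We choose the unit of time so that $\omega_1^2=2$, and put

$$\mathbf k=\mathbf p/E,\qquad Q=\mathbf k^2,\qquad \delta=\sqrt{E/2}.$$

The inner $(-)$ and outer $(+)$ parts of the shell are exactly

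$$U-1=g_\pm(Q),\qquad g_-=-\frac1Q+\delta^4Q,\qquad g_+=2\delta^2-2\delta^4Q,\tag{6}$$

with $Q\le\delta^{-2}$. The hydrodynamic limit is $\delta=0$. There the particle is reflected at the surface with unchanged tangential momentum [1], and the direction of the momentum obeys a closed equation [3].

To make this explicit, introduce the conjugate vectors $\mathbf X=(x_1,\lambda x_2)$ and $\mathbf q=(k_1,k_2/\lambda)$, and let $\theta$ be the polar angle of $\mathbf q$. The shell for $\delta=0$ is

$$\mathbf X^2+\frac1{\mathbf q^2w(\theta)}=1,\qquad w=1+\kappa^2\sin^2\theta .$$

With $d\mathbf q/d\tau=\mathbf X$ this describes scattering by an inverse-square potential. Writing $\ell=X_1q_2-X_2q_1$, we find that

$$B=\ell^2+1/w(\theta)\tag{7}$$

is conserved and that $\mathbf q^2=B+\tau^2$. Our $B$ is the ratio $B/B^*$ of [1].

The parameter $t$ defined by $dt=\sqrt B\,d\tau/\mathbf q^2$ increases by $\pi$ between two reflections, and

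$$\frac{d\theta}{dt}=-\partial_\ell\sqrt B,\qquad\frac{d\ell}{dt}=\partial_\theta\sqrt B.\tag{8}$$

At the surface $\mathbf X=\pm(\cos\theta,\sin\theta)$. Thus $(\theta,\ell)$ are canonical coordinates of the reflection, and the hydrodynamic map $f_0$ is the time-$\pi$ map of (8). We transfer these coordinates to $\Sigma$ along the outgoing hydrodynamic arc.

The point $o=(0,0)$ is a saddle with multipliers $e^{\pm\pi\kappa}$. We consider the branch $\ell<0$, $0<\theta<\pi$ of its separatrix $B=1$. On it the variable $v=-\cos\theta/\sqrt w$ obeys $dv/dt=\kappa\lambda^{-2}(1-v^2)(1+\kappa^2v^2)$, so

$$t=\frac1\kappa\operatorname{artanh}v+\arctan\kappa v,\qquad \frac1w=\frac{1+\kappa^2v^2}{\lambda^2}.\tag{9}$$

### B. Passage through the surface layer

For bounded $Q$, Eq. (6) is a regular perturbation of order $\delta^4$. Near the surface the perturbation is singular. There we use the arc length $s$ along the boundary and the outward distance $n$, with conjugate scaled momenta $k$ and $\sigma$:

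$$U-1=Fn+\tfrac12Gn^2,\qquad Q=\sigma^2+\frac{k^2}{(1+cn)^2}.$$

Here $c(s)$ is the curvature. On the boundary

$$F=2\sqrt w,\qquad G=2(1+\lambda^2)-2\lambda^2/w,\qquad k=\lambda\ell/\sqrt w.\tag{10}$$

We solve (6) for $n=N_\pm(z,\sigma)$, where $z=(s,k)$. With $\sigma$ as independent variable the motion is

$$dz/d\sigma=\nabla^\perp N_\pm,\qquad\nabla^\perp=(\partial_k,-\partial_s).$$

Fix a large $\sigma_0$. Along a trajectory near the separatrix, $\sigma$ rises on the inner branch from $\sigma_0$ to $\delta^{-1}+O(\delta)$. It then falls on the outer branch to $-\delta^{-1}+O(\delta)$, and rises on the inner branch to $-\sigma_0$. In these ranges

$$N=\frac gF+\frac{k^2g_Q}{F}-\frac{Gg^2}{2F^3}+\begin{cases}O(\sigma^{-6})&\text{inside},\\O(\delta^6)&\text{outside},\end{cases}\tag{11}$$

with $g$ and $g_Q=dg/dQ$ evaluated at $Q=\sigma^2$.

Let $\Gamma_0,\Gamma_1,\Gamma_2$ be the odd primitives in $\sigma$ of $g$, $g_Q$ and $g^2$:

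| | inside | outside | inside minus outside at $\sigma=1/\delta$ |
|---|---|---|---|
| $\Gamma_0$ | $\sigma^{-1}+\frac13\delta^4\sigma^3$ | $2\delta^2\sigma-\frac23\delta^4\sigma^3$ | $0$ |
| $\Gamma_1$ | $-\frac13\sigma^{-3}+\delta^4\sigma$ | $-2\delta^4\sigma$ | $\frac83\delta^3$ |
| $\Gamma_2$ | $-\frac13\sigma^{-3}-2\delta^4\sigma+\frac15\delta^8\sigma^5$ | $4\delta^4\sigma-\frac83\delta^6\sigma^3+\frac45\delta^8\sigma^5$ | $-\frac{64}{15}\delta^3$ |

The zero in the first row cancels what would otherwise be a perturbation of order $\sqrt E$.

On each branch we now put

$$Z=z-\nabla^\perp\chi,\qquad\chi=\frac{\Gamma_0+k^2\Gamma_1}{F}-\frac{G\Gamma_2}{2F^3}.$$

Then

$$\frac{dZ}{d\sigma}=\nabla^\perp(N-\partial_\sigma\chi)-\Big(\frac{ds}{d\sigma}\partial_s+\frac{dk}{d\sigma}\partial_k\Big)\nabla^\perp\chi.\tag{12}$$

Inside, $ds/d\sigma=O(\sigma^{-4})$ and $dk/d\sigma=O(\sigma^{-2})$, while $\chi=O(\sigma^{-1})$ and $\partial_k\chi=O(\sigma^{-3})$. The right side of (12) is therefore $\sigma^{-5}$ times a bounded analytic function of $Z$, $1/\sigma$ and $\delta^4\sigma^4$. It differs from its value for $\delta=0$ by $O(\delta^4/|\sigma|)$.

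By Gronwall's inequality, the evolution of $Z$ on each inner branch agrees with the hydrodynamic one up to $O(\delta^4|\ln\delta|)$. The hydrodynamic $Z$ changes by only $O(\delta^4)$ for $|\sigma|>1/\delta$, and it tends to the coordinates of the reflection. Outside, (12) is $O(\delta^5)$, so $Z$ changes by $O(\delta^4)$.

It remains to add the jumps of $Z$ at the two changes of branch. Since $\chi$ is odd in $\sigma$, each jump equals $\nabla^\perp(\chi_--\chi_+)$ at $\sigma=1/\delta$, up to $O(\delta^4)$. The last column of the table gives

$$f=f_0\circ\big(\mathrm{id}+\delta^3\nabla^\perp\Phi\big)+O(\delta^4|\ln\delta|),\qquad\Phi=\frac{16k^2}{3F}+\frac{64G}{15F^3}.\tag{13}$$

All estimates hold for initial data in a fixed complex neighborhood of the closed separatrix. By Cauchy's inequalities, (13) may therefore be differentiated.

### C. Splitting of the separatrix

On the separatrix $\ell^2=1-1/w$, and (10) yields

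$$\Phi(t)=\frac8{15}\Big[(7\lambda^2+2)\,w^{-3/2}-7\lambda^2w^{-5/2}\Big],\tag{14}$$

with $w(t)$ given by (9). By (8), the kick in (13) changes $B$ by $2\delta^3d\Phi/dt$ to leading order.

Let $B^u$ and $B^s$ be the values of $B$ on the perturbed unstable and stable curves at the angle $\theta(t)$. Summing the kicks over the past and the future gives the Poincaré-Melnikov formula [11]. In the original units it reads, uniformly for bounded $t$,

$$
\begin{aligned}
B^u-B^s&=\frac1{\sqrt2}\Big(\frac E\mu\Big)^{3/2}\frac{d\mathcal L}{dt}+O\Big(\frac{E^2}{\mu^2}\ln\frac\mu E\Big),\\
\mathcal L(t)&=\sum_{n\in\mathbb Z}\big[\Phi(t+n\pi)-\Phi(\infty)\big].
\end{aligned}\tag{15}
$$

We show that $\mathcal L$ is not constant by locating a complex singularity. This device has been used for perturbed elliptic billiards [11,12].

The function $t(v)$ in (9) is a Schwarz-Christoffel map. Following the boundary, one sees that it maps the first quadrant onto the first quadrant with the set

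$$\operatorname{Re}t\ge\pi/2,\qquad\operatorname{Im}t\ge\pi/(2\kappa)$$

removed. The point $v=i/\kappa$ goes to infinity, and $v=\infty$ goes to the corner $t_*=\pi/2+i\pi/(2\kappa)$.

By reflection, $\Phi$ is even and analytic in the strip $|\operatorname{Im}t|<\pi/(2\kappa)$. It approaches $\Phi(\infty)$ exponentially and is unbounded only near $\pm t_*$ and $\pm\bar t_*$. Hence $\mathcal L$ is analytic in the strip, and for $t=t_*-i\epsilon$ with $\epsilon\to0^+$,

$$\mathcal L(t)=\Phi(t)+\Phi(t-\pi)+O(1)=2\operatorname{Re}\Phi(t)+O(1).$$

Near the corner $t-t_*\sim\lambda^2/(3\kappa^3v^3)$, so $|v|\to\infty$ with $\arg v\to\pi/6$. By (14), $\Phi\sim-\frac{56}{15}\lambda^{-3}\kappa^5v^5$. Since $\cos(5\pi/6)\ne0$, the function $\mathcal L$ diverges.

Thus $\mathcal L$ is a nonconstant periodic function, and its derivative takes both signs. By (15) the two curves cross for all small $E$. This proves:

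**(B)** *In every anisotropic trap the motion is chaotic for all sufficiently small $E/\mu>0$. The splitting of the hydrodynamic separatrix is given by (15) and is of exact order $(E/\mu)^{3/2}$.*

## IV. CHAOS AT INTERMEDIATE ENERGIES

To go beyond small $E$ we construct a homoclinic orbit without perturbation theory and then use analyticity in $E$. At first we assume $E<\lambda^{-2}$.

### A. Inner and outer arcs

Define $j=p_1\partial_2U-p_2\partial_1U$. On an inner arc, (3) gives

$$\varphi'=j/\mathbf p^2,\qquad j'=(\omega_2^2-\omega_1^2)Wp_1p_2.\tag{16}$$

Since $W>0$, a component $p_i\not\equiv0$ has at most one zero, which is simple. Suppose that an inner arc starts in the region

$$\mathcal C=\{0<\varphi<\pi/2,\ j>0\}$$

and ends in its closure. Then $p_1,p_2>0$ in between, and both $j$ and $\varphi$ increase.

On an outer arc of duration $t_o$, the $p_i$ oscillate with squared amplitudes whose sum is $2(1+E)$, while $\mathbf p^2\le2E$. Suppose that $\omega_2t_o\ge\pi$. Averaging $\mathbf p^2$ over the times $0$, $\pi/(2\omega_2)$, $\pi/\omega_2$ with weights $\frac14,\frac12,\frac14$ gives

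$$2E\ge(1+E)\sin^2\frac\pi{2\lambda}\ge\frac{2(1+E)}{1+\lambda^2}.$$

The last step uses $\cos(\pi x/2)\le1-x^2$ on $[0,1]$. This contradicts $E<\lambda^{-2}$. By compactness,

$$\omega_2t_o\le\text{const}<\pi.\tag{17}$$

Put $S_i=\omega_i/\sin\omega_it_o$ and $D=\omega_1\cot\omega_1t_o-\omega_2\cot\omega_2t_o$. On $(0,\pi)$ the function $x/\sin x$ increases and $x\cot(x/2)$ decreases. Hence

$$D>S_2-S_1>0.\tag{18}$$

Let the momentum be $\mathbf u$ at the start of the outer arc and $-\mathbf v$ at its end. We reverse the sign of $(\mathbf x,\mathbf p)$ after each outer arc, so the relevant polar angles are $\varphi_0$ of $\mathbf u$ and $\varphi_1$ of $\mathbf v$. The harmonic solution gives the initial and final values of $j$:

$$
\begin{aligned}
j_0&=-Du_1u_2+S_2u_1v_2-S_1u_2v_1,\\
j_1&=\phantom{-}Dv_1v_2+S_1u_1v_2-S_2u_2v_1 .
\end{aligned}\tag{19}
$$

Since $\mathbf u^2=\mathbf v^2=2E$, these are equivalent to

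$$
\begin{aligned}
j_1+j_0&=2E\sin(\varphi_1-\varphi_0)\,[S_1+S_2+D\cos(\varphi_1+\varphi_0)],\\
j_1-j_0&=2E\sin(\varphi_1+\varphi_0)\,[D\cos(\varphi_1-\varphi_0)-S_2+S_1].
\end{aligned}\tag{20}
$$

Let both angles lie in $[0,\pi/2]$. If $\varphi_1\le\varphi_0$, then (19) gives $j_0\le-(D-S_2+S_1)u_1u_2\le0$. If $\varphi_1>\varphi_0$, it gives $j_1>(D-S_2+S_1)v_1v_2\ge0$. Thus

$$j_0>0\quad\Longrightarrow\quad\varphi_1>\varphi_0\ \text{ and }\ j_1>0.\tag{21}$$

### B. A homoclinic orbit

We linearize (16) and (19) at $\varphi=j=0$. Each arc gives a matrix with positive entries and determinant one. For the outer arc it is

$$\begin{pmatrix}\rho&(2ES_2)^{-1}\\2ES_2(\rho^2-1)&\rho\end{pmatrix},\qquad\rho=\frac{D+S_1}{S_2}>1 .$$

Hence $o$ is a saddle, and one branch $W^u$ of its unstable curve starts in $\mathcal C$.

No orbit can have all its surface crossings in $\mathcal C$. Otherwise $\varphi$ would increase to a positive limit, and $\varphi_1-\varphi_0$ would tend to zero. The durations $t_o$ are bounded below, because the momentum changes by $|\mathbf u+\mathbf v|\ge2\sqrt E$. Together with (17), this keeps $S_i$ and $D$ bounded and makes (18) uniform.

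The first of Eqs. (20) would then give $j\to0$. The second would make $j$ increase on all late outer arcs, as it does on inner arcs. Since $j>0$, this is impossible.

Now move along $W^u$ until, for the first time, an entry into the condensate or the exit preceding it reaches the boundary of $\mathcal C$. By (16) and (21), this must be an entry with $\varphi=\pi/2$ and $j>0$. There $p_1=0$ and $p_1'<0$, so $p_1<0$ at the next deepest point. Near $o$ we have $p_1>0$ at the deepest points. Thus $W^u\subset\Sigma$ crosses the line $\varphi=\pi/2$.

This line is fixed by the time-reversing symmetry

$$R:(x_1,x_2,p_1,p_2)\mapsto(x_1,-x_2,-p_1,p_2).$$

The crossing point therefore also lies on the stable branch $W^s=RW^u$, and it is homoclinic.

For weak anisotropy the construction extends to larger energies. Fix $E_1$ and let $\frac12\le E\le E_1$. In an isotropic trap, arcs with $j=0$ are radial and transversal, with $\omega t_o=2\arctan\sqrt E<\pi$. By compactness, transversality and (17) persist for $|j|\le j_*$ and $\lambda$ near 1, with some fixed $j_*>0$.

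Since $D=O(\lambda-1)$, Eqs. (16) and (20) show that each arc in $\mathcal C$ raises $j^2$ by at most $O(\lambda-1)$ times its increment of $\varphi$. These increments sum to at most $\pi/2$, so $j^2=O(\lambda-1)$ throughout the construction. Any further arc changes $j$ by $O(\lambda-1)$.

For $\lambda$ near 1, the constructed part of $W^u$ and its next few images therefore stay in $|j|<j_*$. Only these parts are used below. The remaining energies $E<\frac12$ satisfy $E<\lambda^{-2}$.

### C. Continuation in the energy

We speak of a connection if $W^u$ and $W^s$ coincide. This happens as soon as they share an arc: the common arc continues analytically until it covers a full step of $f$, and iteration does the rest.

If there is no connection, the two curves cross. To see this, take the first point of $W^u$ with $\varphi=\pi/2$. The arcs of $W^u$ and $W^s$ joining it to $o$ form a simple closed curve $C$ around the annulus. Without a crossing, $f(C)$ would lie on one side of $C$, with a region of positive area between them. This contradicts the invariance of $\oint\mathbf p\cdot d\mathbf x$.

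Let $\mathcal E$ be the set of energies with a connection, within the interval treated above. Suppose that $\mathcal E$ accumulates at an interior point $E_0$. The unstable curve has a parametrization $\gamma_E(t)$ analytic in both variables. Choose $t_0$ where $\gamma_{E_0}$ crosses $\varphi=\pi/2$. The signed distance $d(E,t)$ from $\gamma_E(t)$ to the reflected local arc $R\gamma_E$ is analytic near $(E_0,t_0)$.

For nearby energies the local arc still meets $\varphi=\pi/2$. If $E\in\mathcal E$, it must then agree with its reflection, so $d(E,\cdot)\equiv0$. By the identity theorem $d\equiv0$, and $\mathcal E$ contains a neighborhood of $E_0$.

The accumulation points of $\mathcal E$ thus form an open and closed subset of the interval. By (B), small energies do not belong to $\mathcal E$, so this subset is empty. We have proved:

**(C)** *For every $\lambda>1$ there is an energy $E_*(\lambda)\ge\mu/\lambda^2$, with $E_*(\lambda)\to\infty$ as $\lambda\to1$, such that the motion is chaotic at all $0<E<E_*$, except possibly on a set with no accumulation point in $[0,E_*)$.*

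## V. THE SURFACE DYNAMICS

### A. Limiting Hamiltonian

We return to three dimensions. Inside the condensate, the spatial density of the microcanonical measure is proportional to $|\mathbf p|E/(T+K)$, with $K=1-U$. This is of order $E^{1/2}$ for $K\lesssim E$ and of order $E^2K^{-3/2}$ for $K\gg E$. For small $E$, most of the shell therefore lies in a surface layer with thickness of order $E$.

In normal coordinates, let $\sqrt{2E}\,\mathbf P$ and $\sqrt{2E}\,\sigma$ be the tangential and normal momenta. The shell is $U-1=Eh_\pm(\rho)$, where now $\rho=T/E$ and

$$h_+=1-\rho,\qquad h_-=\tfrac12(\rho-1/\rho).$$

For $H_{\rm HF}$ one has instead $h_-=\rho-1$.

Let $F=|\nabla U|$ on the surface. Uniformly on compact subsets of $0<|\mathbf P|<1$, and with all derivatives,

$$n=Eh_\pm(\sigma^2+\mathbf P^2)/F+O(E^2).$$

As in Section III B, this function generates the tangential motion with $\sigma$ as time. One cycle runs from $\sigma=-\sqrt{1-\mathbf P^2}$ to $+\sqrt{1-\mathbf P^2}$ inside and back outside. The $h_\pm$ vanish at the end points. Up to $O(E^2)$, the return map to the surface is therefore the time-$E$ map of the Hamiltonian $-I$, where

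$$I=\frac JF,\qquad J=\int_{\sigma^2<1-\mathbf P^2}(h_+-h_-)\,d\sigma .$$

With $|\mathbf P|=\cos\vartheta$ the integral is

$$J=\frac\vartheta{\cos\vartheta}-\sin\vartheta\cos2\vartheta\quad\text{for }H,\qquad J=\tfrac83\sin^3\vartheta\quad\text{for }H_{\rm HF}.\tag{22}$$

Over $O(1/E)$ cycles the motion thus converges to the flow of $-I$. The Hartree-Fock expression reproduces the adiabatic invariant of [1], up to normalization. In an axially symmetric trap the axial angular momentum is a second integral, and the limiting flow is integrable.

### B. Triaxial traps

Let $a>b>c$ be the squared semi-axes of the condensate. We use ellipsoidal coordinates $c\le\zeta\le b\le\eta\le a$, in which $F^2=4\eta\zeta/(abc)$.

In both cases (22), $J$ decreases with $|\mathbf P|$. Near $|\mathbf P|=1$ it equals $\frac83(1-\mathbf P^2)^{3/2}$ times an analytic factor that tends to one. A level set with small $I$ is therefore

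$$\mathbf P^2+\epsilon V+O(\epsilon^2)=1,\qquad V=(\eta\zeta)^{1/3},\qquad\epsilon\propto I^{2/3}.\tag{23}$$

This is a perturbation of the geodesic flow on the ellipsoid.

We recall the classical structure of that flow [13]. The ellipse through the four umbilics $\eta=\zeta=b$, taken with its two orientations, gives two hyperbolic closed orbits. The other geodesics through the umbilics form separatrices connecting them in both directions. Knieper and Weiss [14] split these separatrices by a specially chosen change of the metric. Here the perturbation is prescribed, and its Melnikov function must be evaluated.

The metric has the Liouville form $ds^2=(\eta-\zeta)(du^2+dv^2)$, with $\eta=\eta(u)$ and $\zeta=\zeta(v)$. On the separatrices the integral $p_u^2-\eta+b$ vanishes. With $d\tau=ds/(\eta-\zeta)$, both coordinates then satisfy

$$\Big(\frac{d\xi}{d\tau}\Big)^2=\frac{4(\xi-b)^2(a-\xi)(\xi-c)}{\xi}.\tag{24}$$

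Let $\eta(\tau)$ and $\zeta(\tau)$ be the nonconstant even solutions with $\eta(0)=a$ and $\zeta(0)=c$. Both approach $b$ as $e^{-\Omega|\tau|}$, with the same $\Omega>0$. A segment between successive umbilics has the form $(\eta(\tau-d),\zeta(\tau))$ and is labelled by $d\in\mathbb R$.

The inverse of $\eta(\tau)$ is again a Schwarz-Christoffel map. It takes a half plane onto a half strip with one step. The points $\xi=a,\infty,0,c$ go to the vertices

$$0,\qquad i\alpha,\qquad\Delta+i\alpha,\qquad\Delta+i(\alpha+\beta),$$

with $\alpha,\beta,\Delta>0$ and interior angles $\frac\pi2,\frac\pi2,\frac{3\pi}2,\frac\pi2$. In particular $\zeta(\tau)=\eta(\tau+\Delta+i\alpha+i\beta)$.

The ratio $(\eta-b)/(b-\zeta)$ on a segment therefore tends to $e^{\Omega(\Delta\pm d)}$ as $\tau\to\pm\infty$. Near an umbilic the coordinates are parabolic, and passing through it inverts this ratio. Hence the next segment has the label $d+2\Delta$.

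We remove from $V$ the separable part

$$V_0=\frac{\psi(\eta)-\psi(\zeta)}{\eta-\zeta},\qquad\psi(\xi)=(\xi-b)(b\xi)^{1/3}.$$

Being analytic and symmetric in $\eta,\zeta$, it is analytic on the ellipsoid. The potential $\epsilon V_0$ admits the integral $p_u^2-\eta+b+\epsilon\psi(\eta)$, which vanishes on both closed orbits. It therefore does not split the separatrices, and the first-order splitting is due to $V-V_0$ alone.

With $\eta_\nu=\eta^\nu-b^\nu$ and $\zeta_\nu=\zeta^\nu-b^\nu$ one finds

$$(\eta-\zeta)(V-V_0)=\eta_{4/3}\,\zeta_{1/3}-\eta_{1/3}\,\zeta_{4/3}.$$

This vanishes on the closed orbits. The Melnikov potential $\int(V-V_0)\,ds$ is thus the convergent sum

$$
\begin{aligned}
\mathcal M(d)&=\sum_{n\in\mathbb Z}M(d+2n\Delta),\\
M(d)&=\int\big[\eta_{4/3}(\tau-d)\,\zeta_{1/3}(\tau)-\eta_{1/3}(\tau-d)\,\zeta_{4/3}(\tau)\big]\,d\tau.
\end{aligned}\tag{25}
$$

The distance between the perturbed separatrices is a nonzero multiple of $\epsilon\,\partial_d\mathcal M$, up to $O(\epsilon^2)$ [15]. By Poisson summation, the Fourier coefficients of $\mathcal M$ are proportional to the values at $k=\pi n/\Delta$ of the Fourier transform

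$$\hat M(k)=\hat\eta_{4/3}\,\hat\zeta_{1/3}-\hat\eta_{1/3}\,\hat\zeta_{4/3}.\tag{26}$$

The singularities nearest to the real axis follow by reflecting the polygon:

- The function $\eta$ is analytic and nonzero for $|\operatorname{Im}\tau|<\alpha$. On the upper edge it has a double pole at $i\alpha$ and zeros of order $\frac23$ at $\pm\Delta+i\alpha$.
- The function $\zeta$ is analytic and nonzero for $|\operatorname{Im}\tau|<\beta$. On the upper edge it has only a zero of order $\frac23$ at $i\beta$.

We shift each Fourier contour slightly beyond the edge, leaving loops around these points. A term $(y+i\tau)^{-\gamma}$ contributes $2\pi k^{\gamma-1}e^{-ky}/\Gamma(\gamma)$. For $\nu=\frac13,\frac43$ and $k\to\infty$ this gives

$$\hat\eta_\nu\sim\frac{A_\nu\,k^{2\nu-1}}{\Gamma(2\nu)}\,e^{-\alpha k},\qquad\hat\zeta_\nu\sim\frac{A'_\nu\,k^{-2\nu/3-1}}{\Gamma(-2\nu/3)}\,e^{-\beta k},$$

with $A_\nu,A'_\nu>0$. The zeros of $\eta$ contribute lower powers of $k$, and none of the Gamma functions is at a pole.

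The two products in (26) carry the same exponential and the powers $k^{4/9}$ and $k^{-20/9}$. They cannot cancel, so $\hat M(k)\ne0$ for all large $k$. Hence $\mathcal M$ is not constant and its derivative changes sign. For small $\epsilon$ the separatrices cross in both directions and form a heteroclinic cycle. We conclude:

**(D)** *In every triaxial trap, for both $H$ and $H_{\rm HF}$, the limiting surface flow is chaotic on every level set with sufficiently small $I>0$. It has a real-analytic integral independent of $I$ if and only if the trap is axially symmetric.*

For the last assertion, note that in a triaxial trap an analytic integral is constant on each of these connected level sets. It is thus dependent on $I$ on an open set, and hence everywhere. The same holds for any analytic function that is a locally uniform limit, as $E\to0$, of invariants of the exact return map. Such a limit is conserved by the limiting flow.

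## VI. CONCLUSIONS

The first principal result is that any anisotropy of the trap destroys the integrability of the quasi-particle motion. Meromorphic integrability fails at every energy. Horseshoes exist at all small energies and, apart from a discrete set, up to at least $\mu\omega_1^2/\omega_2^2$. The onset of chaos is a surface effect of order $(E/\mu)^{3/2}$. It dominates the correction of order $(E/\mu)^2$ from the dispersion of bulk phonons.

The second principal result is that the two low-energy regimes of [1] differ in kind. The hydrodynamic limit is integrable in every harmonic trap, whereas the surface limit is integrable only under axial symmetry. In a triaxial trap, lowering the energy slows the surface motion but leaves its limiting dynamics chaotic.

We have not proved the existence of horseshoes above $E_*$, nor excluded the exceptional energies in (C). Whether the chaotic orbits fill a positive volume, as the simulations in [1,4,5] indicate, also remains open.
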